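\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\cop{\operatorname{cop}}

\begin{document}
\title[The failure of the quantum Cayley theorem]{A short proof of the failure of Cayley's theorem for finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica, Bichon and Natale that the split abelian extensions associated to the exact factorizations $\mathbb S_4=\mathbb S_3C_4$ and $\mathbb S_5=\mathbb S_4C_5$ are not quantum permutation algebras. One argument covers both cases. It uses only the defining relations of a magic matrix, and reduces the theorem to the fact that $\mathbb S_4$ has no element of order $6$.
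\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $H$ be a Hopf algebra over $k$. A matrix $u=(u_{ij})\in M_N(H)$ is \emph{multiplicative} if
\begin{equation}\label{corep}
\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj},\qquad \epsilon(u_{ij})=\delta_{ij}.
\end{equation}
We call it a \emph{magic corepresentation} if, in addition,
\begin{equation}\label{magic}
u_{ij}u_{il}=\delta_{jl}u_{ij},\qquad u_{ij}u_{lj}=\delta_{il}u_{ij},\qquad \sum_l u_{il}=1=\sum_l u_{lj}.
\end{equation}
The universal example generates the Hopf algebra $\A_s(N)$ of Wang's quantum permutation group \cite{wang,bichon}. The Hopf algebra quotients of the $\A_s(N)$ are known as \emph{quantum permutation algebras}. Thus $H$ is a quantum permutation algebra exactly when it is generated by the entries of a magic corepresentation.

A quantum version of Cayley's theorem would assert that every finite dimensional cosemisimple Hopf algebra has this property. Banica, Bichon and Natale disproved it by showing that the bicrossed products
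\[
k^{C_4}\#k\mathbb S_3\qquad\text{and}\qquad k^{C_5}\#k\mathbb S_4
\]
are not quantum permutation algebras \cite[Theorem 7.4]{BBN}. The purpose of this paper is to give a simpler proof of their theorem. See Theorem \ref{main}.

\medbreak The proof in \cite{BBN} studies the commutative right coideal subalgebras $R$ of a split extension $k^\Gamma\#kF$ according to the intersection $R\cap k^\Gamma$. The cases $R\cap k^\Gamma=k1$ and $R\cap k^\Gamma=k^\Gamma$ are analysed separately in \cite[Section 6]{BBN}. Together with computations from \cite{JM}, they settle $C_5$. For $C_4$ there is an intermediate case, which needs a third argument. Later accounts, such as \cite[Theorem 3.6]{BM}, refer back to this proof, and we know of no other.

\medbreak Our proof does not look at these intersections. Given a magic corepresentation $u$, we project it to $kF$. The $i$-th row then spans the group algebra of an abelian subgroup $T_i\subseteq F$. The numbers $1/|T_i|$ are the diagonal entries of a scalar matrix commuting with $u$. This forces the union of the $T_i$ \emph{of any given order} to be stable under the action of $\Gamma$ on $F$ (Proposition \ref{key}). In the two examples, such a union cannot contain both an involution and a $3$-cycle, and the theorem is then read off from the $\Gamma$-orbits.

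The principle behind this is classical: the orbits of a normal subgroup of a transitive group have equal size. Banica and Freslon proved it for compact quantum permutation groups \cite[Theorem 2.7]{BF}; see also \cite{DKSS} for quantum Clifford theory. The groups $T_i$ come from Bichon's description of the gradings of $k^N$ \cite[Section 5]{bichon}. Our contribution is the observation that these two ideas yield the theorem of \cite{BBN}. We prove the special cases we need directly, so neither result is assumed.

\medbreak Sections \ref{bicrossed}, \ref{magicsec} and \ref{symmetric} contain the whole proof, which takes for granted only the definition of a bicrossed product. It is also noted in \cite[Remark 7.5]{BBN} that no counterexample has dimension less than $24$. We recover this complement in Section \ref{small}. As in \cite{BBN}, it rests on the classification of semisimple Hopf algebras of small dimension, and we claim no simplification of that classification.

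\subsection*{Conventions} Permutations are composed from right to left. Statements in \cite{BBN} are numbered as in the arXiv version of April 2011.

\section{Corepresentations of bicrossed products}\label{bicrossed}

Let $G=F\Gamma$ be an exact factorization of a finite group. For $g\in\Gamma$ and $x\in F$, write $gx=(g\triangleright x)(g\triangleleft x)$ with $g\triangleright x\in F$ and $g\triangleleft x\in\Gamma$. Then $\triangleright$ is an action of $\Gamma$ on the set $F$. It fixes $1$, and the orbit of $x$ is $F\cap\Gamma x\Gamma$.

A \emph{bicrossed product} $H=k^\Gamma\,{}^\tau\#_\sigma kF$ is a semisimple and cosemisimple Hopf algebra with basis $e_g\#x$, $g\in\Gamma$, $x\in F$, in which
\begin{align}
(e_g\#x)(e_h\#y)&=\delta_{g\triangleleft x,h}\,\sigma_g(x,y)\,e_g\#xy,\label{mult}\\
\Delta(e_g\#x)&=\sum_{st=g}\tau_x(s,t)\,e_s\#(t\triangleright x)\otimes e_t\#x.\label{delta}
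\end{align}
Here $\sigma_g(x,y)$ and $\tau_x(s,t)$ are nonzero scalars, equal to $1$ when one of their three arguments is $1$. The formula $\pi(e_g\#x)=\delta_{g,1}x$ defines a Hopf algebra map $\pi:H\to kF$. These Hopf algebras are the abelian extensions $k\to k^\Gamma\to H\to kF\to k$; see \cite[Section 1]{ma-newdir}. The \emph{split} extension $k^\Gamma\#kF$ has $\sigma=\tau=1$, and it is the only one needed for Theorem \ref{main}.

\medbreak Expand a multiplicative matrix $u\in M_N(H)$ as
\[
u=\sum_{g,x}U_{g,x}\,(e_g\#x),\qquad U_{g,x}\in M_N(k),
\]
so that $\pi(u)=\sum_xU_{1,x}\,x$. Let $\Supp u=\{x\in F\mid U_{1,x}\neq0\}$ be the set of group elements occurring in the entries of $\pi(u)$. Part (i) of the next lemma is a matrix analogue of \cite[Lemma 6.1]{BBN}.

\begin{lemma}\label{support}
\emph{(i)} $\Supp u$ is $\Gamma$-stable, and $U_{t,x}=0$ for all $t\in\Gamma$, $x\notin\Supp u$.

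\emph{(ii)} The scalar matrix $P=U_{1,1}$ commutes with $u$.
\end{lemma}

\begin{proof}
By \eqref{delta}, the coefficient of $(e_s\#y)\otimes(e_t\#x)$ in \eqref{corep} gives
\begin{equation}\label{rule}
U_{s,y}U_{t,x}=\delta_{y,t\triangleright x}\,\tau_x(s,t)\,U_{st,x}.
\end{equation}
In particular,
\[
U_{t^{-1},t\triangleright x}U_{t,x}=\tau_x(t^{-1},t)U_{1,x},\qquad
U_{t,x}=U_{t,x}U_{1,x}=U_{1,t\triangleright x}U_{t,x}.
\]
So $U_{1,x}\neq0$ if and only if $U_{t,x}\neq0$, and in that case $U_{1,t\triangleright x}\neq0$. This gives (i). Since $\Gamma$ fixes $1\in F$, \eqref{rule} also gives $PU_{t,x}=\delta_{x,1}U_{t,x}=U_{t,x}P$, which is (ii).
\end{proof}

\section{Abelian subgroups attached to a magic corepresentation}\label{magicsec}

In this section $u$ is a magic corepresentation of a bicrossed product $H$, and $P$ is as in Lemma \ref{support}. Then $v=\pi(u)$ is a magic corepresentation of $kF$, and $P_{ij}$ is the coefficient of $1\in F$ in $v_{ij}$.

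\begin{lemma}\label{rows}
The $i$-th row of $v$ spans the group algebra of an abelian subgroup $T_i\subseteq F$, and $|T_i|\,P_{ii}=1$.
\end{lemma}

\begin{proof}
Let $B$ be the span of the row. Its nonzero entries are orthogonal idempotents with sum $1$, so $B$ is a commutative subalgebra and they form a basis of it. One of them is $v_{ii}$, because $\epsilon(v_{ii})=1$.

If $b=\sum_xb_xx\in B$, then $\sum_xb_xx\otimes x=\Delta(b)\in B\otimes kF$ by \eqref{corep}. Hence $x\in B$ whenever $b_x\neq0$. Thus $B=kT_i$ with $T_i=B\cap F$, which is an abelian subgroup since $F$ is finite. Finally, the trace of multiplication by $v_{ii}$ on $B$ is $1$ in the basis of idempotents, and $|T_i|\,P_{ii}$ in the basis $T_i$.
\end{proof}

For $d\geq1$, let $X_d$ be the union of those $T_i$ which have order $d$. Note that $\Supp u=\bigcup_dX_d$.

\begin{proposition}\label{key}
Each $X_d$ is a $\Gamma$-stable subset of $F$.
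\end{proposition}

\begin{proof}
We use a device familiar from quantum automorphism groups of graphs (cf.\ \cite{banica}). Multiply the $(i,j)$ entry of $Pu=uP$ by $u_{ij}$. By \eqref{magic},
\[
P_{ii}u_{ij}=u_{ij}\sum_lP_{il}u_{lj}=u_{ij}\sum_lu_{il}P_{lj}=P_{jj}u_{ij}.
\]
By Lemma \ref{rows}, $u_{ij}=0$ unless $|T_i|=|T_j|$. So $u$ is block diagonal with respect to the sets $I_d=\{i\mid |T_i|=d\}$. The block indexed by $I_d$ is a multiplicative matrix with support $X_d$, and Lemma \ref{support} (i) applies to it.
\end{proof}

\section{The extensions arising from $\mathbb S_4$ and $\mathbb S_5$}\label{symmetric}

Let $\mathbb S_n$ act on $\mathbb Z_n$. It has the exact factorization $\mathbb S_n=F\Gamma$, where $F=\mathbb S_{n-1}$ is the stabilizer of $0$ and $\Gamma=C_n$ is the group of translations. Let $M\subseteq F$ be the subgroup of multiplications by units of $\mathbb Z_n$. Thus $M=\langle(13)\rangle$ if $n=4$, and $M=\langle(1243)\rangle$ if $n=5$.

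The following orbits are also computed in \cite{JM} for $n=5$ and in \cite{BBN} for $n=4$.

\begin{lemma}\label{orbits}
For $n=4$, the set $F\setminus M$ is the single $\Gamma$-orbit
\[
\Oo=\{(12),\ (132),\ (123),\ (23)\}.
\]
For $n=5$, it is the union of the four $\Gamma$-orbits
\begin{align*}
\Oo_1&=\{(12),\ (1432),\ (1234),\ (34),\ (23)\},\\
\Oo_2&=\{(143),\ (134),\ (142),\ (124),\ (12)(34)\},\\
\Oo_3&=\{(234),\ (123),\ (243),\ (132),\ (13)(24)\},\\
\Oo_4&=\{(1324),\ (24),\ (13),\ (1423),\ (14)\}.
\end{align*}
\end{lemma}

\begin{proof}
The orbit $F\cap\Gamma x\Gamma$ consists of the maps $x_a:j\mapsto x(j+a)-x(a)$, for $a\in\mathbb Z_n$. Taking $x=(12)$ and $a=0,\dots,n-1$ gives $\Oo$ and $\Oo_1$, in the order listed. Composing $x$ on the left with multiplication by $c$ does the same to each $x_a$, and this turns $\Oo_1$ into $\Oo_c$. The lists contain $4$ and $20$ distinct elements outside $M$, respectively, so they exhaust $F\setminus M$.
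\end{proof}

We come to the theorem of Banica, Bichon and Natale.

\begin{theorem}\label{main}
Let $n=4$ or $5$, and let $H=k^{C_n}\#k\mathbb S_{n-1}$. The entries of every magic corepresentation of $H$ lie in the proper subalgebra $k^{C_n}\#kM$.

Hence the cosemisimple Hopf algebras $k^{C_4}\#k\mathbb S_3$ and $k^{C_5}\#k\mathbb S_4$, of dimensions $24$ and $120$, are not quantum permutation algebras.
\end{theorem}

\begin{proof}
Let $u$ be a magic corepresentation and fix $d$. The set $X_d$ does not contain both an involution and a $3$-cycle. Otherwise $6$ would divide $d$, and an abelian group $T_i$ of order $d$ would contain an element of order $6$. There is no such element in $\mathbb S_3$ or $\mathbb S_4$.

By Proposition \ref{key}, $X_d$ is a union of orbits. Each of $\Oo$, $\Oo_2$, $\Oo_3$ contains an involution and a $3$-cycle, so $X_d$ avoids these. Being a union of subgroups, $X_d$ is closed under squaring. So it also avoids $\Oo_1$ and $\Oo_4$, because
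\[
(1234)^2=(13)(24)\in\Oo_3,\qquad (1324)^2=(12)(34)\in\Oo_2.
\]
Thus $X_d\subseteq M$ for all $d$, that is, $\Supp u\subseteq M$. By Lemma \ref{support} (i), the entries of $u$ lie in the span $k^{C_n}\#kM$ of the $e_g\#x$ with $x\in M$. This is a subalgebra by \eqref{mult}, and it is proper since $M\neq F$.
\end{proof}

\begin{remark}
The subalgebras $k^{C_n}\#kM$, of dimensions $8$ and $20$, are the quantum permutation envelopes found in \cite[Section 9]{BBN}. The Hopf subalgebra $k^{C_5}\#k\mathbb A_4$ is not contained in $k^{C_5}\#kM$. So Theorem \ref{main} also gives the counterexample of dimension $60$ from \cite[Remark 7.6]{BBN}.
\end{remark}

\begin{remark}
Over an arbitrary field, the same proof shows that these two Hopf algebras are not quotients of any $\A_s(N)$. One groups the $T_i$ by the image of $|T_i|$ in $k$. An abelian subgroup of $\mathbb S_4$ has order $3$ if it contains a $3$-cycle, and order $2$ or $4$ if it contains an involution. In every field, $3\neq2$ and $3\neq4$.
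\end{remark}

\section{Dimensions below $24$}\label{small}

A bicrossed product is a \emph{central abelian extension} if $k^\Gamma$ is central in it, that is, if $\triangleleft$ is trivial. This includes $k^\Gamma$ and $kF$ themselves. We quote two results in this section.

\medbreak (a) \emph{If a cosemisimple Hopf algebra over $k$ coacts on the algebra $k^r$, then the matrix of the coaction in the basis of primitive idempotents is a magic corepresentation} \cite[Theorem 3.8]{bichon}. This is stated there for right coactions, and follows for left coactions by passing to $H^{\cop}$.

\medbreak (b) \emph{Every cosemisimple Hopf algebra over $k$ of dimension less than $24$ is a central abelian extension.} This summarizes the following classification results. In dimensions $p$, $p^2$ and $pq$, with $p,q$ prime, such a Hopf algebra is a group algebra or the dual of one \cite{zhu,ma-pn,EG}. The remaining dimensions are $8$, $12$, $16$, $18$ and $20$. Apart from group algebras and their duals, the Hopf algebras that occur there are central abelian extensions with $|\Gamma|=2$ or $3$. See \cite{ma-8} for dimension $8$, \cite{fukuda} for $12$, \cite[Theorem 9.1]{kashina} for $16$, \cite{ma-18} for $18$, and \cite{pqq} with \cite[Subsection 9.2]{ENO} for $20$.

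\medbreak The next statement is part of \cite[Theorem 5.1]{BBN}. We prove it using the same subalgebras.

\begin{proposition}\label{central}
A central abelian extension $H$ is a quantum permutation algebra.
\end{proposition}

\begin{proof}
Let $x\in F$ have order $m$, and let $L^x$ be the span of the $e_g\#y$ with $g\in\Gamma$, $y\in\langle x\rangle$. By \eqref{mult}, $L^x$ is a subalgebra, and it is a product of twisted group algebras of $\langle x\rangle$. Each factor has the form $k[Z]/(Z^m-c)$ with $c\neq0$, so $L^x\simeq k^{m|\Gamma|}$. By \eqref{delta}, $\Delta(L^x)\subseteq H\otimes L^x$.

Write $\Delta(p_i)=\sum_ju^x_{ij}\otimes p_j$, where the $p_i$ are the primitive idempotents of $L^x$. By (a), $u^x$ is a magic corepresentation. The span of its entries contains $L^x$, since $p_i=\sum_j\epsilon(p_j)u^x_{ij}$. The $L^x$ span $H$, so the block diagonal sum of the $u^x$ is a magic corepresentation whose entries span $H$.
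\end{proof}

Combining (b), Proposition \ref{central} and Theorem \ref{main}, we obtain:

\begin{corollary}
The least dimension of a cosemisimple Hopf algebra over $k$ that is not a quantum permutation algebra is $24$. \qed
\end{corollary}

\end{document}
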